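# Mass-Resummed Memory and a Second Law for the Scalar Field Effective Action in de Sitter Spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the one-loop equation of motion of a homogeneous test scalar field in de Sitter spacetime, to all orders in the mass insertion $V''(\Phi)$. We write the renormalized equation as an effective potential plus a finite memory term with an explicit, history-dependent kernel. We then prove that this term obeys a second law. For a history of any amplitude and speed, the work done against the quantum fluctuations is at least the change in the one-loop potential. The bound is sharp, is independent of the renormalization scheme, and survives intervals of tachyonic mass. For uniformly convex potentials, including massive $\phi^4$ theory at any coupling, it implies that every solution exists for all time and relaxes to the critical points of the effective potential. It also rules out the negative drift correction recently reported at second order.

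## I. Introduction

Inflationary predictions rest on the motion of homogeneous scalar fields. Such a field changes the mass of its own quantum fluctuations, and the fluctuations react with a delay. The equation for the mean field is therefore nonlocal in time, and it is not obvious whether the delayed force removes energy from the field or supplies it.

Ringwald [1], Boyanovsky et al. [2] and Baacke et al. [3] renormalized the one-loop equation in an expanding universe, expressing it through exact mode functions in a form suited to numerical integration. Cerne and Suyama [4] expanded the Schwinger–Keldysh effective action to second order in $V''(\Phi)$ and isolated a finite memory term. In a local approximation they found numerically that this term reduces the friction. They left the resummation of the mass insertions open. Boyanovsky [5] solved the linearized equation for massless spectators and found that a phenomenological friction term does not describe it reliably. Relaxation to the de Sitter invariant state is known for free fields [6] and order by order in perturbation theory [7].

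Our main tool is the thermal character of the static patch [8]. Thermal states are passive, and the work done on them is at least the change in free energy [9]. Buchholz et al. [10] noted that passivity applies to de Sitter wedges. Related work covers work statistics in static spacetimes [11], the relative entropy of perturbed thermal states [12], renormalization group flows in de Sitter space [13], and a Clausius relation in quasi-de Sitter space [14]. A rolling background raises two additional difficulties. It extends across the horizon of every static patch, and the operator $\chi^2$ to which it couples must be renormalized.

In this paper we overcome both difficulties and obtain three results:

1. The memory kernel to all orders in $V''$, Eq. (11), with a bound on its decay.
2. A sharp second law for the full nonlinear memory term, Eq. (26). This is the main result.
3. Global existence and relaxation for large initial data, in Sec. V.

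The mode-function form of the resummed equation and the work inequality for finitely many oscillators are known. To our knowledge the three results above are new.

We use $\hbar=c=1$ and signature $(+,-,-,-)$, and we set $H=1$ unless it is displayed. In estimates, $c$ is a constant that may change from line to line. The Hilbert–Schmidt norm is $\|\cdot\|_2$.

## II. The Resummed One-Loop Equation of Motion

Consider a minimally coupled field with potential $\frac12m^2\phi^2+V(\phi)$, and write $\phi=\Phi+\chi$ with $\Phi=\langle\phi\rangle$. The one-loop Schwinger–Keldysh action is a Gaussian integral over $\chi$. Varying it with respect to the difference field, without expanding the determinant, gives [1–4]

$$
(\Box+m^2)\Phi+V'(\Phi)+\tfrac12V'''(\Phi)\langle\chi^2\rangle=0,\qquad (\Box+\mu)\chi=0,\qquad \mu\equiv m^2+V''(\Phi).\tag{1}
$$

The noise part of the action is at least quadratic in the difference field and does not enter this equation.

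We take $a=e^t$ and a homogeneous $\Phi$. The field is held at $\Phi_0$ for $t<0$, with $\chi$ in the Bunch–Davies state. It is released at $t=0$ with an arbitrary velocity $\dot\Phi_0$.

Until Sec. V we treat $\mu(t)$ as prescribed. We call $\mu$ a *history* if it is real and absolutely continuous, equals a constant $\mu_0>0$ for $t\le0$, and has $\dot\mu$ square integrable on finite intervals. A history may become negative.

Let $x=e^{-t}$, and write the mode functions of $\chi$ as $xf_k/\sqrt{2k}$. With primes on modes denoting $x$ derivatives,

$$
f_k''+(k^2+q)f_k=0,\qquad q=\frac{\mu-2}{x^2}.\tag{2}
$$

For constant $\mu$ the Bunch–Davies solution is $h_\mu(kx)$, where

$$
h_\mu(z)=\sqrt{\frac{\pi z}{2}}\,e^{i\pi(2\nu+1)/4}H^{(1)}_\nu(z),\qquad \nu=\sqrt{\tfrac94-\mu}.\tag{3}
$$

It behaves as $e^{iz}$ at large $z$. Our state has $f_k=h_{\mu_0}(kx)$ for $t\le0$. Its equal-time two-point function at physical distance $d$ is

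$$
G(t,d)=\frac1{4\pi^2}\int_0^\infty p\,dp\,|f_k|^2\,\frac{\sin pd}{pd},\qquad p=kx .\tag{4}
$$

## III. Renormalization

### A. The Local Term

We fix a renormalization scale $\kappa$ and define

$$
\Sigma(t,d)=\frac1{4\pi^2}\int_0^\infty p\,dp\left[|f_k|^2-1+\frac{\mu(t)-2}{2p^2}\Theta(p-\kappa)\right]\frac{\sin pd}{pd}.\tag{5}
$$

The renormalized $\langle\chi^2\rangle$ is $\Sigma(t)\equiv\Sigma(t,0)$. With a physical cutoff $\Lambda$, the subtracted quantity at $d=0$ is $[\Lambda^2-(\mu-2)\ln(\Lambda/\kappa)]/8\pi^2$. Thus the counterterms linear and quadratic in $V''$ used in Ref. [4] suffice at all orders. For $d>0$, the difference $G(t,d)-\Sigma(t,d)$ depends only on $d$ and the instantaneous value $\mu(t)$.

Appendix A shows that Eq. (5) converges absolutely, and that $\Sigma(t,d)$ is bounded and continuous for $0\le t\le t_1$ and $d\ge0$. It also shows that two histories with the same $\mu_0$ satisfy

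$$
\sup_{0\le t\le t_1}|\Sigma[\mu](t)-\Sigma[\tilde\mu](t)|\le c\,\|\dot\mu-\dot{\tilde\mu}\|_{L^2(0,t_1)} .\tag{6}
$$

Here $c$ depends only on $\mu_0$, $\kappa$, $t_1$ and a bound on the $L^2$ norms of $\dot\mu$ and $\dot{\tilde\mu}$.

For constant $\mu>0$ we write $G_\mu(d)$ and $\Sigma_{\rm eq}(\mu,d)$ for Eqs. (4) and (5). The short-distance expansion of the Bunch–Davies function [15] gives, at $d=0$,

$$
\Sigma_{\rm eq}(\mu)=\frac{\mu-2}{16\pi^2}\Big[\psi(\tfrac32+\nu)+\psi(\tfrac32-\nu)+1-2\ln2\kappa\Big],\tag{7}
$$

where $\psi$ is the digamma function. The one-loop potential $V_1$ and the effective potential are defined by

$$
V_1'(\mu)=\tfrac12\Sigma_{\rm eq}(\mu),\qquad V_{\rm eff}(\Phi)=\tfrac12m^2\Phi^2+V(\Phi)+V_1\big(m^2+V''(\Phi)\big).\tag{8}
$$

### B. The Memory Term

Suppose in this subsection that the history stays positive. For $s\le t$, let $F_k(t;s,\hat\mu)$ solve Eq. (2) from time $s$ onward, with the Cauchy data of $h_{\hat\mu}(kx)$ at time $s$. Write $F=F_k(t;s,\mu(s))$.

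At $s=0$, $F$ is the true mode. At $s=t$, it is $h_{\mu(t)}(p)$. Moreover $\partial_sF_k=0$ at $\hat\mu=\mu(s)$, because the true and constant-mass equations then agree at time $s$. Hence

$$
|f_k(t)|^2-|h_{\mu(t)}(p)|^2=-\int_0^tds\,\dot\mu(s)\,\partial_{\hat\mu}|F|^2 .\tag{9}
$$

The derivative $\partial_{\hat\mu}F$ also solves Eq. (2), so it equals $\alpha F+\beta\bar F$ for constants $\alpha$ and $\beta$. The Wronskian $F\bar F'-F'\bar F=-2ik$ is independent of $\hat\mu$, which forces $\operatorname{Re}\alpha=0$.

To find $\beta$, note that $h=h_{\hat\mu}(kx)$ obeys $(h\,\partial_{\hat\mu}h'-h'\partial_{\hat\mu}h)'=-h^2/x^2$. Integrating from $x=e^{-s}$ to infinity gives $-2ik\beta=kJ$, and therefore

$$
\partial_{\hat\mu}|F|^2=-\operatorname{Im}(J\bar F^2),\qquad J=\int_z^\infty\frac{dz'}{z'^2}\,h_{\mu(s)}(z')^2,\qquad z=pe^{t-s}.\tag{10}
$$

We integrate Eq. (9) over $p\le\Lambda$ and let $\Lambda\to\infty$. The subtractions cancel, leaving

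$$
\tfrac12\Sigma(t)=\tfrac12\Sigma_{\rm eq}(\mu(t))+\int_0^tds\,\mathcal K(t,s)\dot\mu(s),\qquad
\mathcal K(t,s)=\frac1{8\pi^2}\int_0^\infty p\,dp\,\operatorname{Im}(J\bar F^2).\tag{11}
$$

The limit is justified by the following bound, proved in Appendix B uniformly in $\Lambda$. If $0<\mu_-\le\mu\le\mu_+$ and $\|\dot\mu\|_{L^2}\le N$, then

$$
|\mathcal K(t,s)|\le K(t-s),\qquad K(\Delta)=c\,e^{-2\gamma\Delta}\Big(1+\ln_+\frac1\Delta\Big),\tag{12}
$$

where $\ln_+=\max(\ln,0)$. The constants $c$ and $\gamma>0$ depend only on $\mu_\pm$ and $N$.

### C. Renormalized Equation of Motion

Equation (1) now reads

$$
\ddot\Phi+3\dot\Phi+V_{\rm eff}'(\Phi)+V'''(\Phi(t))\int_0^tds\,\mathcal K(t,s)\,V'''(\Phi(s))\,\dot\Phi(s)=0 .\tag{13}
$$

The kernel depends nonlinearly on the history between $s$ and $t$. No expansion in $V''$ or in time derivatives has been made.

For constant $\mu$ we have $F=h_\mu(p)$, and the kernel depends only on $t-s$. Inserting the mode sum for the Wightman function shows that it equals

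$$
\mathcal K_0(t-s)=-\int_{-\infty}^sdt'\int d^3y\,a^3(t')\operatorname{Im}\langle\chi(t,\mathbf 0)\chi(t',\mathbf y)\rangle^2 .\tag{14}
$$

Replace $\mathcal K$ by $\mathcal K_0$ at $\mu=m^2$, and expand $\Sigma_{\rm eq}$ to first order in $V''$. An integration by parts then gives the homogeneous, noise-averaged form of Eq. (56) of Ref. [4]. Up to finite counterterms, the coefficients there are $A=\Sigma_{\rm eq}(m^2)$ and $B=\frac12\Sigma_{\rm eq}'(m^2)$.

## IV. The Second Law for the Memory Term

Consider any history and any time $t_1$ with $\mu_1\equiv\mu(t_1)>0$. The work per unit physical volume, minus the change in the one-loop potential, is

$$
\mathcal D(t_1)=\frac12\int_0^{t_1}dt\,\dot\mu\,\Sigma-\big[V_1(\mu_1)-V_1(\mu_0)\big].\tag{15}
$$

A change of scheme adds the same function of $\mu$ to $\Sigma$ and $\Sigma_{\rm eq}$, so it leaves $\mathcal D$ unchanged. We will show that $\mathcal D\ge0$.

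By causality we may set $\mu=\mu_1$ for $t\ge t_1$. By Eq. (6) it is enough to treat smooth histories with $\dot\mu$ compactly supported in $(0,t_1)$, since such derivatives are dense in $L^2(0,t_1)$.

### A. Partial Waves in the Static Patch

Static coordinates $(\tau,\rho)$ are defined by

$$
r\equiv e^t|\mathbf x|=\tanh\rho,\qquad t=\tau-\ln\cosh\rho .\tag{16}
$$

Expand $\chi=r^{-1}\sum\varphi_{\ell m}Y_{\ell m}$ in real spherical harmonics. Each partial wave obeys

$$
\partial_\tau^2\varphi+(L+wb(\tau)w)\varphi=0,\qquad L=-\partial_\rho^2+\frac{\ell(\ell+1)}{\sinh^2\rho}+(\mu_0-2)w^2 .\tag{17}
$$

Here $w=\operatorname{sech}\rho$, and $b(\tau)$ is multiplication by $\mu(\tau-\ln\cosh\rho)-\mu_0$. The operator $L$ acts on $L^2(0,\infty)$ with the regular (Dirichlet) condition at $\rho=0$. Note that $b=0$ for $\tau\le0$.

We use the known fact that, for constant positive mass squared, the Bunch–Davies state restricted to the static patch is thermal at $T=1/2\pi$ [8]. Thus, in the absence of $b$, the symmetrized covariance of $w\varphi$ is

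$$
\mathsf C(\tau-\tau')=w\,\frac{\coth\pi\sqrt L}{2\sqrt L}\cos\!\big(\sqrt L(\tau-\tau')\big)\,w,\qquad \mathsf C(0)=T\sum_{n\in\mathbb Z}X_n^*X_n,\tag{18}
$$

where $X_n=(L+n^2)^{-1/2}w$. Let $\delta\mathsf C(\tau)$ denote the change in the equal-time covariance of $w\varphi$ caused by $b$.

The function $\tanh\rho$ is a positive zero-energy solution of $-\partial_\rho^2-2w^2$, so this operator is nonnegative. It follows that

$$
L\ge\mu_0w^2,\qquad -\partial_\rho^2\le L+2w^2\le\Big(1+\frac2{\mu_0}\Big)L,\qquad \|X_0\|_2^2\le\Big(1+\frac2{\mu_0}\Big)\ln2 .\tag{19}
$$

For the last inequality we used that the Dirichlet Green function of $-\partial_\rho^2$ has diagonal $\rho$, and that $\int_0^\infty\rho\,w^2d\rho=\ln2$. So $X_0$ is Hilbert–Schmidt. This will control both the ultraviolet and the infinite length of the $\rho$ axis.

### B. The Work Inequality for One Partial Wave

If $1+X_0bX_0^*\ge c_0>0$, define

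$$
\mathcal F(b)=\frac T2\sum_{n\in\mathbb Z}\operatorname{tr}\big[\ln(1+X_nbX_n^*)-X_nbX_n^*\big].\tag{20}
$$

This is the change in free energy with its divergent first-order term removed. Appendix C proves that $\delta\mathsf C$ is trace class and that

$$
\frac12\int_0^{\tau_f}d\tau\operatorname{tr}\big[\partial_\tau b\;\delta\mathsf C(\tau)\big]\ \ge\ \mathcal F(b(\tau_f)),\tag{21}
$$

provided $b(\tau_f)$ satisfies the condition above. No condition is needed at intermediate times.

We now express the traces through $G$. Smooth Cauchy evolution preserves the Hadamard form of a two-point function [16], and the leading pole of that form is independent of the mass. On a slice of constant $\tau$, the difference between our two-point function and the Bunch–Davies one is therefore continuous, apart from a logarithm at coincident points. The angular integration removes this singularity, so $\delta\mathsf C$ has a continuous kernel.

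The trace of a trace-class operator with a continuous kernel is the integral of its diagonal [17]. Two points with the same $\tau$ and $\rho$, separated by an angle $\theta$, have the same $t$ and lie at distance $d=2r\sin(\theta/2)$. Since $w^2d\rho=dr$,

$$
\operatorname{tr}\big[\partial_\tau b\;\delta\mathsf C\big]=2\pi\int_0^1r^2dr\int_{-1}^1d\cos\theta\,P_\ell(\cos\theta)\,\dot\mu(t)\big[G(t,d)-G_{\mu_0}(d)\big].\tag{22}
$$

By Eq. (5), the bracket is $O(1+|\ln d|)$ uniformly for $0\le t\le t_1$. The $\tau$ integral of Eq. (22) therefore converges absolutely as $\tau_f\to\infty$. At each fixed $r$ it becomes an integral over $0\le t\le t_1$.

On the right of Eq. (21), $b(\tau_f)$ remains bounded and tends strongly to the constant $b_\infty=\mu_1-\mu_0$. Hence $X_nb(\tau_f)X_n^*\to b_\infty X_nX_n^*$ in Hilbert–Schmidt norm. The first inequality of Eq. (19) gives

$$
1+b_\infty X_0X_0^*\ge\min(1,\mu_1/\mu_0)>0 .
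$$

So Eq. (21) applies for large $\tau_f$. The bound (C2) then gives $\mathcal F(b(\tau_f))\to\mathcal F(b_\infty)$.

Differentiating Eq. (20) with respect to a constant $b=\mu-\mu_0$ gives

$$
\frac{d\mathcal F}{d\mu}=\frac T2\sum_n\operatorname{tr}\,w\big[(L+bw^2+n^2)^{-1}-(L+n^2)^{-1}\big]w .
$$

By Eq. (18), this is half the trace of the difference between the Bunch–Davies covariances for $\mu$ and $\mu_0$. That trace is given by Eq. (22) with $\dot\mu$ omitted and $G$ replaced by $G_\mu$.

The two sides of Eq. (21) therefore combine into

$$
\begin{aligned}
\widehat{\mathcal D}(d)&=\frac12\int_0^{t_1}dt\,\dot\mu\,G(t,d)-\frac12\int_{\mu_0}^{\mu_1}d\mu\,G_\mu(d)\\
&=\frac12\int_0^{t_1}dt\,\dot\mu\,\Sigma(t,d)-\frac12\int_{\mu_0}^{\mu_1}d\mu\,\Sigma_{\rm eq}(\mu,d).
\end{aligned}\tag{23}
$$

The second line holds because any term depending only on $d$ and the instantaneous $\mu$ cancels between the two integrals. We have shown that, for every $\ell$,

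$$
\mathcal D_\ell\equiv2\pi\int_0^1r^2dr\int_{-1}^1d\cos\theta\,P_\ell(\cos\theta)\,\widehat{\mathcal D}\big(2r\sin\tfrac\theta2\big)\ \ge\ 0 .\tag{24}
$$

### C. The Sum over Partial Waves

The second line of Eq. (23) shows that $\widehat{\mathcal D}$ is continuous on $0\le d\le2$, with $\widehat{\mathcal D}(0)=\mathcal D(t_1)$. The ultraviolet divergence has cancelled.

We now use an argument familiar from positive definite functions on spheres [18]. For $0<\zeta<1$, the Poisson kernel

$$
\sum_\ell(2\ell+1)\zeta^\ell P_\ell(\cos\theta)=\frac{1-\zeta^2}{(1-2\zeta\cos\theta+\zeta^2)^{3/2}}
$$

is positive, has integral $2$ with respect to $d\cos\theta$, and concentrates at $\theta=0$ as $\zeta\to1$. Multiply Eq. (24) by $(2\ell+1)\zeta^\ell$, sum over $\ell$, and let $\zeta\to1$. Since all terms are nonnegative, we obtain

$$
\frac{4\pi}3\,\mathcal D(t_1)=\sum_{\ell=0}^\infty(2\ell+1)\mathcal D_\ell\ \ge\ 0 .\tag{25}
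$$

This proves our main result.

**Second law.** *For every history $\mu$ and every time $t_1$ with $\mu(t_1)>0$,*

$$
\boxed{\ \frac12\int_0^{t_1}dt\,\dot\mu(t)\,\langle\chi^2(t)\rangle_{\rm ren}\ \ge\ V_1(\mu(t_1))-V_1(\mu_0).\ }\tag{26}
$$

*If the history stays positive, this is equivalent to*

$$
\int_0^{t_1}dt\int_0^tds\;\dot\mu(t)\,\mathcal K(t,s)\,\dot\mu(s)\ \ge\ 0 .\tag{27}
$$

The bound is sharp. For positive histories, Eq. (12) and Young's inequality give $\mathcal D\le\|K\|_{L^1}\|\dot\mu\|_{L^2}^2$. Along a linear ramp between any two positive values of $\mu$, this is $O(1/t_1)$. The right side of Eq. (26) therefore cannot be replaced by any larger function of the endpoints.

## V. Relaxation of the Mean Field

We now let $\Phi$ determine $\mu$. Assume $V\in C^4$ and $m^2+V''(\Phi_0)>0$.

Write the renormalized Eq. (1) as $\ddot\Phi=\mathcal N[\Phi]$. By Eq. (6), $\mathcal N$ is a causal map from $C^1[0,t_1]$ to $C[0,t_1]$ that is Lipschitz on bounded sets. Integrating twice over a short time step gives a contraction in $C^1$. The length of the step depends only on $t_1$ and on a bound for $|\Phi|+|\dot\Phi|$. Hence there is a unique solution, and it continues as long as $\Phi$ and $\dot\Phi$ stay bounded.

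Let $E=\frac12\dot\Phi^2+V_{\rm eff}(\Phi)$. Multiplying the equation by $\dot\Phi$ and integrating gives

$$
E(t)+3\int_0^t\dot\Phi^2dt'=E(0)-\mathcal D(t)\ \le\ E(0)\tag{28}
$$

at every time with $\mu(t)>0$. This holds even if the field has crossed a tachyonic region on the way.

Suppose that $\Phi_0$ lies in a compact interval $I$ such that

$$
m^2+V''>0\ \text{ on } I,\qquad V_{\rm eff}>E(0)\ \text{ at both endpoints of } I .\tag{29}
$$

By Eq. (28) the field cannot reach either endpoint, and $\dot\Phi$ is bounded. The solution is therefore global.

Equation (28) also gives $\dot\Phi\in L^2(0,\infty)$, and hence $\dot\mu\in L^2(0,\infty)$. The bound (12) then holds with fixed constants for all time. The memory integral is bounded by the convolution $K*|\dot\mu|$. This is a convolution of two $L^2$ functions, so it is bounded and tends to zero.

Equation (13) now shows that $\ddot\Phi$ is bounded. Together with $\dot\Phi\in L^2$, this implies $\dot\Phi\to0$. Integrating Eq. (13) over $[t,t+1]$ then gives $V_{\rm eff}'(\Phi(t))\to0$. The set of limit points of $\Phi$ is connected and consists of critical points of $V_{\rm eff}$.

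Finally, suppose $m^2+V''\ge\mu_->0$ everywhere. By Eq. (7), $\Sigma_{\rm eq}>0$ at large $\mu$, so $V_1$ is bounded below on $[\mu_-,\infty)$. Then $V_{\rm eff}\to+\infty$ as $|\Phi|\to\infty$, and condition (29) can be met for all initial data. We have proved the following.

**Relaxation.** *Under condition (29), the resummed equation has a unique global solution. It stays in $I$ and satisfies*

$$
\dot\Phi\to0,\qquad V'_{\rm eff}(\Phi)\to0,\qquad \Sigma(t)-\Sigma_{\rm eq}(\mu(t))\to0 .
$$

*If the critical points of $V_{\rm eff}$ in $I$ are isolated, $\Phi$ converges to one of them. If $m^2+V''$ has a positive lower bound, these conclusions hold for every $\Phi_0$ and $\dot\Phi_0$.*

For $V=\lambda\phi^4/4$ with $m^2>0$ and $\lambda>0$, the function $V_{\rm eff}$ is analytic and not constant, so its critical points are isolated. Every solution of the one-loop equation therefore converges to a root of

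$$
\Phi\big[m^2+\lambda\Phi^2+3\lambda\,\Sigma_{\rm eq}(m^2+3\lambda\Phi^2)\big]=0 .\tag{30}
$$

No restriction on the coupling or the amplitude is needed.

## VI. Discussion

### A. The Sign of the Drift Correction

In the local approximation of Ref. [4], the memory term becomes $C\,(V''')^2\dot\Phi$. By Eq. (14), the coefficient defined there is

$$
C=\int d^4x'\,\Theta(t-t')\,(t'-t)\,a^3(t')\operatorname{Im}\langle\chi(x)\chi(x')\rangle^2=\int_0^\infty\mathcal K_0(\Delta)\,d\Delta .\tag{31}
$$

Apply Eq. (27) to the history $\mu=m^2+\epsilon t$ on $[0,t_1]$, divide by $\epsilon^2t_1$, and let $\epsilon\to0$. The kernel tends to $\mathcal K_0$ under the dominating bound (12), as noted in Appendix B. Letting $t_1\to\infty$ gives

$$
C\ge0\qquad\text{for every } m^2>0 .
$$

The negative values reported in Ref. [4] are therefore inconsistent with the definition (31). At this lowest order the sign is also what one expects from the positive spectral representation of de Sitter correlators [19]. Equation (26) goes beyond that argument because it covers the full nonlinear response.

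An independent check is available at $m^2=2$, where $h_\mu(z)=e^{iz}$. Substituting $z'=py$ in Eq. (10) and performing the $p$ integral gives

$$
\mathcal K_0(\Delta)=\frac1{16\pi^2}\int_{e^\Delta}^\infty\frac{dy}{y^2(y-1)}=\frac1{16\pi^2}\sum_{n\ge2}\frac{e^{-n\Delta}}n,\qquad C=\frac{\pi^2/6-1}{16\pi^2H}>0 .\tag{32}
$$

### B. Connection to Stochastic Inflation

The stochastic approximation [20] gives a simple picture of Eq. (26), although the proof does not use it. For a light field it yields $\dot\Sigma=1/4\pi^2-\frac23\mu\Sigma$, from which

$$
\frac d{dt}\Big[\frac12\mu\Sigma-\frac3{16\pi^2}\ln\Sigma\Big]=\frac12\dot\mu\Sigma-\frac{3\dot\Sigma^2}{4\Sigma}.\tag{33}
$$

The minimum of the bracket over $\Sigma$ is $(3/16\pi^2)\ln\mu$ plus a constant. This is the small-mass form of $V_1$, so Eq. (33) reproduces Eq. (26) in that limit.

The scale $3H^4/8\pi^2$ of the stochastic equilibrium distribution is the temperature $H/2\pi$ divided by the volume $4\pi/3H^3$ that appears in Eq. (25). Our result shows that the inequality needs no separation into long and short modes. It holds equally for heavy fields and rapid motion.

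## VII. Conclusion

We have resummed the mass insertions in the one-loop equation for a homogeneous scalar field in de Sitter spacetime and obtained a finite memory kernel with exponential decay. Starting from the Bunch–Davies state, the memory force can never return more energy than it has absorbed. This sharp inequality holds to all orders in $V''$. It fixes the sign of the drift correction and gives global existence and relaxation for large data.

These results concern the one-loop equation for the expectation value of a homogeneous test field in exact de Sitter space. We have not treated higher loops, metric perturbations or the statistics of the noise. The inequality gives no information at times when $\mu\le0$, and $V_1$ diverges logarithmically as $\mu\to0^+$. The proof relies on the thermality of the static patch, which generally fails when the fluctuations have Lorentz-violating derivative operators [21]. Whether an approximate version holds for a slowly varying $H$ remains open.

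## Appendix A: Convergence Properties of $\Sigma$

Fix $t_1$ and restrict to $x\ge e^{-t_1}$. On this range $q\in L^1$ and $q'\in L^1\cap L^2$.

The function $Y=|f_k|^2$ obeys $Y'''+4k^2Y'=-2S$, where $S=q'Y+2qY'$. It tends to $1$ at infinity, with vanishing derivatives. Therefore

$$
Y(x)=1+\frac1{2k^2}\int_x^\infty\big[1-\cos2k(y-x)\big]S\,dy,\qquad Y'(x)=-\frac1k\int_x^\infty\sin2k(y-x)\,S\,dy .\tag{A1}
$$

For $k\ge1$, Gronwall's inequality bounds $|Y|+|Y'|$ uniformly. Inserting this bound in Eq. (A1) gives $Y-1=O(k^{-2})$ and $Y'=O(k^{-1})$. Thus $\|S-q'\|_{L^1}=O(k^{-1})$, and

$$
Y-1+\frac{q(x)}{2k^2}=-\frac1{2k^2}\int_x^\infty\cos2k(y-x)\,q'(y)\,dy+O(k^{-3}).\tag{A2}
$$

Since $q/k^2=(\mu-2)/p^2$, the left side is the bracket in Eq. (5) at large $p$.

By Plancherel's theorem, the integral on the right belongs to $L^2(dk)$, has norm at most $c\|q'\|_{L^2}$, and is continuous in $x$ in that norm. The Cauchy–Schwarz inequality then shows that Eq. (A2) is absolutely integrable against $k\,dk$ over $k\ge1$.

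For $k\le1$, the data at $t=0$ are $O(k^{\delta-1})$ for some $\delta>0$, because $\operatorname{Re}\nu<3/2$ when $\mu_0>0$. Evolution over a finite time changes this bound by a constant factor. So $kY=O(k^{2\delta-1})$ is integrable. Dominated convergence now gives the boundedness and continuity of $\Sigma(t,d)$.

For two histories with the same $\mu_0$, the difference of the solutions obeys the same linear equations. It has zero data at $t=0$ and a source proportional to $q-\tilde q$ and $q'-\tilde q'$. The relevant norms of these differences are at most $c\|\dot\mu-\dot{\tilde\mu}\|_{L^2}$. Repeating the estimates gives the same bounds multiplied by this factor, which proves Eq. (6).

## Appendix B: Decay of the Memory Kernel

Put $\Delta=t-s$ and $z=pe^\Delta$. We split the integral in Eq. (11) according to when the mode leaves the horizon.

### 1. Modes still inside the horizon

Let $p\ge1$. The function $F$ is the solution of Eq. (2) asymptotic to $e^{ikx}$, for the history frozen at $\mu(s)$ before time $s$. For that history $|q|\le c/x^2$. Iterating

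$$
F(x)=e^{ikx}-\frac1k\int_x^\infty\sin k(y-x)\,q(y)F(y)\,dy
$$

gives $F=e^{ip}[1+O(1/p)]$ and $|F'|\le ck$.

The Hankel asymptotics give $J=ie^{2iz}/2z^2+O(z^{-3})$ for $z\ge1$. These modes therefore contribute

$$
\frac{e^{-2\Delta}}{16\pi^2}\int_1^\Lambda\frac{dp}p\Big[\cos\big(2p(e^\Delta-1)\big)+O(1/p)\Big].\tag{B1}
$$

This converges as $\Lambda\to\infty$. It is bounded by $ce^{-2\Delta}[1+\ln_+(1/\Delta)]$ uniformly in $\Lambda$.

### 2. Modes outside the horizon

Let $p<1$, and set $t_*=\max(s,\ln k)$. For any solution $f$ of Eq. (2), the function $u=xf$ obeys $\ddot u+3\dot u+\omega^2u=0$ with $\omega^2=k^2x^2+\mu$. After $t_*$ we have $\mu_-\le\omega^2\le\mu_++1$.

For small $\epsilon>0$, the form $Q=|\dot u|^2+\omega^2|u|^2+\epsilon\operatorname{Re}(\bar u\dot u)$ is comparable to $|u|^2+|\dot u|^2$. It satisfies

$$
\dot Q=-(6-\epsilon)|\dot u|^2-3\epsilon\operatorname{Re}(\bar u\dot u)-\epsilon\omega^2|u|^2+(\dot\mu-2k^2x^2)|u|^2\le(-4\gamma+c|\dot\mu|)\,Q
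$$

for some $0<\gamma\le\frac12$. Since $\int_{t_*}^t|\dot\mu|\,dt'\le N\sqrt{t-t_*}$, we obtain $Q(t)\le c\,e^{-2\gamma(t-t_*)}Q(t_*)$. Equivalently,

$$
|f(t)|\le c\,e^{(1-\gamma)(t-t_*)}\big(|f|+|\dot f|\big)_{t_*}.\tag{B2}
$$

If $z\ge1$, the data of $F$ at $t_*$ are bounded by the estimates of the previous subsection, and $t-t_*=\ln(1/p)$. Hence $|J\bar F^2|\le cz^{-2}p^{2\gamma-2}$. Integrating against $p\,dp$ over $e^{-\Delta}\le p\le1$ gives at most $ce^{-2\gamma\Delta}$.

If $z<1$, then $t_*=s$. The data of both $F$ and $\partial_{\hat\mu}F$ are $O(z^{\delta-1})$ for some $\delta>0$, uniformly for $\mu_-\le\hat\mu\le\mu_+$. Equations (10) and (B2) give

$$
|\operatorname{Im}(J\bar F^2)|\le2|F||\partial_{\hat\mu}F|\le c\,e^{2(1-\gamma)\Delta}z^{2\delta-2}.
$$

Since $p\,dp=e^{-2\Delta}z\,dz$, this range also contributes at most $ce^{-2\gamma\Delta}$. This proves Eq. (12).

The cosine term in Eq. (B1) is independent of the history, and all remaining terms have integrable bounds. So for $t>s$, the kernel $\mathcal K(t,s)$ is continuous under uniform convergence of the history on $[s,t]$.

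## Appendix C: Proof of the Work Inequality

We prove Eq. (21) for any positive injective self-adjoint $L$ and any bounded $w$ for which $X_0=L^{-1/2}w$ is Hilbert–Schmidt. The perturbation is $wb(\tau)w^*$, where $b$ is bounded, symmetric and continuously differentiable, with $b(0)=0$. The covariances refer to $y=w^*\varphi$.

### 1. Finitely many oscillators

Here we recall the standard argument [9]. The initial state is the Gibbs state of

$$
\mathcal H(\tau)=\tfrac12\langle\partial_\tau\varphi,\partial_\tau\varphi\rangle+\tfrac12\langle\varphi,(L+wbw^*)\varphi\rangle
$$

at $\tau=0$. The evolution is unitary, so it conserves the entropy $\mathcal S$. The final Hamiltonian is positive by the condition on $b(\tau_f)$.

The Gibbs variational principle states that $\langle\mathcal H(\tau_f)\rangle-T\mathcal S$ is at least the final equilibrium free energy. Initially there is equality. The work is therefore at least the change in free energy.

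An oscillator of frequency $\omega$ has free energy $T\ln(2\sinh\pi\omega)$. The product formula for $\sinh$ then gives

$$
\frac12\int_0^{\tau_f}d\tau\operatorname{tr}\big[\partial_\tau b\,(\mathsf C(0)+\delta\mathsf C(\tau))\big]\ \ge\ \frac T2\sum_n\operatorname{tr}\ln\big(1+X_nb(\tau_f)X_n^*\big).
$$

Subtracting $\frac12\operatorname{tr}[b(\tau_f)\mathsf C(0)]$ from both sides yields Eq. (21).

### 2. Continuity of the two sides

In general, $y$ obeys the Volterra equation

$$
y(\tau)=y_0(\tau)-\int_0^\tau d\tau'\,\mathsf R(\tau-\tau')b(\tau')y(\tau'),\qquad \mathsf R(\tau)=w^*\sin(\sqrt L\tau)X_0,
$$

where $y_0$ is the unperturbed field. Since $\coth\pi\omega\le1+1/\pi\omega$, the covariance of $y_0$ can be written as

$$
\mathsf C(\tau)=\frac12w^*\,\Xi\,X_0+\frac1{2\pi}X_0^*\,\Xi\,X_0,
$$

where $\Xi$ is a function of $L$ and $\tau$ with $\|\Xi\|\le1$. Thus $\mathsf R$ and $\mathsf C$ are Hilbert–Schmidt, uniformly in $\tau$.

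Iteration gives $y(\tau)=y_0(\tau)+\int_0^\tau\mathsf E(\tau,\tau')y_0(\tau')d\tau'$. The $j$th term of $\mathsf E$ has Hilbert–Schmidt norm at most $a_0^j\tau^{j-1}/(j-1)!$, where $a_0=\sup\|\mathsf R\|_2\,\sup\|b\|$. Therefore

$$
\delta\mathsf C(\tau)=\Big[\int_0^\tau d\tau'\,\mathsf E(\tau,\tau')\mathsf C(\tau'-\tau)+\text{adjoint}\Big]+\int_0^\tau d\tau'\int_0^\tau d\tau''\,\mathsf E(\tau,\tau')\mathsf C(\tau'-\tau'')\mathsf E(\tau,\tau'')^*.\tag{C1}
$$

Each term contains two Hilbert–Schmidt factors, so $\delta\mathsf C$ is trace class. It is also continuous in trace norm when $\mathsf R$ and $\mathsf C$ converge in Hilbert–Schmidt norm, uniformly on bounded time intervals.

For the right side of Eq. (21), put $Z_n=X_nbX_n^*$ and take $c_0\le1$. The operator $X_n$ is a contraction times $X_0$, so $1+Z_0\ge c_0$ implies $1+Z_n\ge c_0$. Taylor's theorem and $\|X_n\|\le\|w\|/|n|$ give

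$$
\big|\operatorname{tr}[\ln(1+Z_n)-Z_n]\big|\le\frac{\|Z_n\|_2^2}{2c_0^2}\le\frac{\|b\|^2\|w\|^2\|X_0\|_2^2}{2c_0^2\,n^2}\qquad(n\ne0).\tag{C2}
$$

Each term of $\mathcal F$ is the logarithm of a regularized determinant, which is continuous in Hilbert–Schmidt norm [22]. The bound (C2) allows limits to be taken under the sum over $n$.

### 3. Removal of the truncation

We approximate the general system in two steps.

First, let $\Pi_\epsilon$ be the spectral projection of $L$ onto $[\epsilon,1/\epsilon]$, and replace $w$ by $\Pi_\epsilon w$. As $\epsilon\to0$ we have $\|(1-\Pi_\epsilon)X_0\|_2\to0$. By the formulas above, $\mathsf R$, $\mathsf C$ and each $X_n$ converge in Hilbert–Schmidt norm, uniformly in time.

Second, at fixed $\epsilon$ the operator $\Pi_\epsilon w=L^{1/2}\Pi_\epsilon X_0$ is Hilbert–Schmidt. Approximate it in that norm by $\Pi_\epsilon wP$, where $P$ is a finite-rank orthogonal projection. On the range of $\Pi_\epsilon$, approximate $L$ in operator norm by a step function of $L$ with finitely many values in $[\epsilon,1/\epsilon]$. Again $\mathsf R$, $\mathsf C$ and each $X_n$ converge in Hilbert–Schmidt norm, uniformly on bounded time intervals.

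After these steps, the range of the coupling generates a finite-dimensional invariant subspace. Only finitely many oscillators are driven, so the inequality of subsection 1 applies. The condition on $b(\tau_f)$ holds for all sufficiently close approximants, with $c_0/2$ in place of $c_0$. By subsection 2, both sides converge as the two approximations are removed. This proves Eq. (21).
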